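\documentclass{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Definition}{\sc Definition}[section]
\newtheorem{Theorem}[Definition]{\sc Theorem}
\newtheorem{Lemma}[Definition]{\sc Lemma}
\newtheorem{Proposition}[Definition]{\sc Proposition}
\newtheorem{Remark}[Definition]{\sc Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{On the Length of Quasi-Cyclic Codes with Good Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Secure computation calls for linear codes $C$ of positive rate whose component-wise square $C^{*2}$ has positive relative distance. Reed-Solomon codes have both properties and can be chosen cyclic, but their length is limited by the size $q$ of the field. This paper shows that, up to a polynomial, the same limitation holds for all quasi-cyclic, quasi-twisted and quasi-abelian codes of bounded index with group order prime to $q$: if the rate of $C$ and the relative distance of $C^{*2}$ are bounded below, then the length is at most $q^{O(1)}$. Over a fixed field these classes therefore contain no asymptotically good family with good squares, although they contain asymptotically good codes. The same bound holds for codes of positive rate with an invariant error-correcting pair of linear radius. The codes are not assumed to be algebraic geometric. The proof constructs an algebraic group from the component-wise product, and then compares the Frobenius map with multiplication by $q$ on its abelian quotient.
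\end{abstract}

\section{Introduction}

The product $A*B$ of two linear codes of length $n$ is the span of the component-wise products of a word of $A$ and a word of $B$, and the square of $C$ is $C^{*2}=C*C$. Protocols for secure multiplication need codes for which $\dim C$ and the minimum distance $d(C^{*2})$ are both proportional to $n$. Reed-Solomon codes provide this when $n\le q$. Over a fixed field one resorts to towers of algebraic curves~\cite{Ran13}, whose codes are much harder to describe.

It is natural to look for a replacement among codes with cyclic symmetry, which have short descriptions and fast encoders. Cascudo~\cite{Cas19} asked how far the quality of cyclic codes survives when $d(C)$ is replaced by $d(C^{*2})$, and obtained binary cyclic codes with $d(C^{*2})=\Theta(n)$ and dimension about $n^{0.697}$. Asymptotically, the more promising candidates are quasi-cyclic codes of bounded index. Unlike cyclic codes, these are known to be asymptotically good, already for index two~\cite{Kas74}, and so are dihedral codes~\cite{BM06}.

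This paper settles the asymptotic question for all these classes, under the usual assumption that the order of the cyclic (or abelian) group is prime to $q$. A code of this kind with positive rate and a good square has length at most polynomial in $q$.

\subsection{Related work}

Products of cyclic codes correspond to sumsets of their spectra~\cite{DK94,Cas19}. The constructions of~\cite{Cas19} were combined with matrix products in~\cite{CGR20}. Random codes of positive rate have trivial squares~\cite{CCMZ15}. A general reference on products is~\cite{Ran15}.

The closest earlier obstruction concerns curves. Frey, Perret and Stichtenoth~\cite{FPS92} proved, by class field theory, that abelian extensions of a fixed function field have few rational places compared with their genus. Hence the standard algebraic geometric construction does not give good cyclic codes, although it gives good transitive codes~\cite{Sti06}. Our result can be read as a version of that theorem in which no curve is given and the only assumption is on the square. In the other direction, class fields yield good algebraic geometric codes with a cyclic group of order $\Omega(n/\log n)$~\cite{GX15}. Good quasi-abelian codes of growing index with good powers have recently been applied to quantum fault tolerance~\cite{GG26}.

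The idea that algebraic dependence between data attached to $a$, $b$ and $a+b$ comes from an algebraic group goes back to Weil and to Hrushovski's group configuration. A general form for simple theories is due to Blossier, Martin-Pizarro and Wagner~\cite{BMW15}. We do not use their theorem, but Section~\ref{sec:group} follows this idea. The Fourier argument in Section~\ref{sec:periods} is a variant of Bogolyubov's, and Section~\ref{sec:abelian} is modelled on the use of Lang's isogeny in geometric class field theory.

\subsection{Applications}

Fix the field, and consider codes $C$ invariant under an abelian permutation group of order prime to $q$ with a bounded number of orbits.

First, the standard route from a code to a $t$-strongly multiplicative secret sharing scheme requires $d(C^{*2})\ge t+2$ and $d(C^\perp)\ge t+2$, see~\cite{Cas19}. Since $\dim C\ge d(C^\perp)-1$, our results force $t=o(n)$.

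Second, codes with $C^{*2}\subseteq C^\perp$, such as binary triply even codes, are used to obtain transversal non-Clifford gates. For the same reason they must have $d(C^\perp)=o(n)$.

Finally, many algebraic decoders are instances of error-correcting pairs~\cite{Pel92,DK94}. For quasi-abelian codes of bounded index and positive rate, a pair that respects the symmetry corrects only $o(n)$ errors, over whichever extension field it is defined.

\subsection{Overview of the results}

The main result is Theorem~\ref{thm:main}. It concerns a product $A*B$ of quasi-abelian codes in which only $B$ has to be defined over $\Fq$. The bound $n\le q^{O(1)}$ for codes with good squares is Theorem~\ref{thm:squares}. Duals and error-correcting pairs are treated in Theorems~\ref{thm:dual} and~\ref{thm:pairs}.

A quasi-abelian code of index $\ell$ assigns a subspace of an $\ell$-dimensional space to each character of the group. For $\ell=1$ this is just a set of characters. For $\ell>1$ the subspaces can vary in algebraic families, as they do for codes on elliptic curves, and the theory of sumsets no longer suffices.

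In Section~\ref{sec:closure} the code $B$ is enlarged to a closure whose subspaces are determined by a few random samples, and the Frobenius map is used to show that this closure has a large group of periods. In Section~\ref{sec:group} the periods are shown to act through a commutative algebraic group. Their image in its abelian quotient has only $q^{O(1)}$ elements. On the kernel they act through a torus, and this produces words of small weight in $A*B$.

Section~\ref{sec:remarks} shows that neither the polynomial bound nor the restriction on the index can be removed, and describes what remains open.

\section{Preliminaries}

Throughout, $\Fb$ is an algebraic closure of $\Fq$ and $\sigma$ is the automorphism $z\mapsto z^q$. Extension of scalars preserves dimensions and minimum distances, and commutes with products and duals~\cite{Ran15}. A code over a finite field is therefore identified with its span over $\Fb$ whenever convenient.

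\subsection{Quasi-abelian codes}

Let $G$ be a finite abelian group. Its order $N$ is always assumed to be prime to $q$.

\begin{Definition}
A $G$-code of index $\ell$ is a linear space of functions $G\to\Fb^\ell$ that is stable under translations. It has length $n=\ell N$, and its coordinates fall into $\ell$ blocks, each a copy of $G$.
\end{Definition}

For cyclic $G$ these are the quasi-cyclic codes. Let $H=\operatorname{Hom}(G,\Fb^*)$, written additively, and let $\chi_a$ be the character corresponding to $a\in H$. Every $G$-code decomposes as
$$A=\bigoplus_{a\in H}\chi_aA_a,\qquad A_a=\{u\in\Fb^\ell:\chi_au\in A\}.$$
Consequently
$$(A*B)_c=\sum_{a+b=c}A_a*B_b.$$
The dimension of the projection of $A$ on the $i$-th block is the number of $a$ such that $A_a$ contains a vector with nonzero $i$-th coordinate.

\begin{Definition}
A $G$-code $B$ is $q$-rational if there is $s\in H$ such that $B_{qb+s}=\sigma(B_b)$ for all $b\in H$.
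\end{Definition}

Codes defined over $\Fq$ are $q$-rational with $s=0$. A $q$-rational code is $q^j$-rational for every $j\ge1$.

\begin{Remark}\label{rem:twisted}
A quasi-twisted code $C$ of index $\ell$ is a linear space of functions $c:\{0,\dots,N-1\}\to\Fq^\ell$ stable under $c\mapsto(c(1),\dots,c(N-1),\lambda c(0))$, where $\lambda\in\Fq^*$. The eigenvectors of this shift are the functions $j\mapsto\gamma^ju$ with $\gamma^N=\lambda$. Fix one such root $\gamma_0$ and divide $c(j)$ by $\gamma_0^j$. The result is a $q$-rational $\Z/N\Z$-code, where $s$ corresponds to the $N$-th root of unity $\gamma_0^{q-1}$. This scaling changes neither $\dim C$ nor $d(C^{*2})$.
\end{Remark}

\subsection{Ultraproducts}

Fix a nonprincipal ultrafilter on the positive integers. A set or function is \emph{internal} if it is an ultraproduct of sets or functions. By \L o\'s's theorem, a first order statement about internal objects holds if and only if it holds for almost all indices. We use the following standard facts~\cite{LW15}.

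\begin{itemize}
\item (Saturation.) A countable cover of an internal set by internal sets has a finite subcover. Equivalently, countably many internal conditions can be satisfied simultaneously if any finitely many of them can.
\item (Loeb measure.) On an ultraproduct $\Omega$ of nonempty finite sets, the standard part of $|E|/|\Omega|$, for internal $E$, extends to a complete probability measure $\mu$. Every measurable non-null set contains an internal non-null set. A function that agrees with an internal function on each part of a countable measurable partition agrees almost everywhere (a.e.) with a single internal function.
\item (Fubini.) Fubini's theorem holds for the Loeb measure of $\Omega\times\Omega'$. This is due to Keisler.
\end{itemize}

Each internal group below carries its own Loeb measure. Thus ``a.e.\ $t\in H_1$'' refers to the measure of $H_1$, even when $H_1$ is a null subgroup of a larger group.

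Let $K$ be an ultraproduct of algebraically closed fields, and let $\Gr$ be the variety of all subspaces of $K^\ell$. Constructible sets over $K$ are internal. The next two lemmas are proved in the appendix.

\begin{Lemma}\label{lem:atoms}
Let $F$ be an internal map from $\Omega$ to a possibly reducible variety over $K$. Up to a null set, $\Omega$ is a countable disjoint union of non-null sets, called the atoms of $F$, with the following properties.
\begin{enumerate}
\item Each atom $E$ is mapped into an irreducible closed set $X$, and $E\cap F^{-1}(Z)$ is null for every closed $Z\subsetneq X$.
\item The atoms belong to the $\sigma$-algebra generated by the sets $F^{-1}(Z)$ with $Z$ constructible. Each such set is a union of atoms up to a null set.
\end{enumerate}
\end{Lemma}

Let $(S_y)_{y\in\Omega}$ be an internal family of subspaces of $K^\ell$. Its \emph{essential span} is the smallest subspace that contains $S_y$ for a.e.\ $y$. Its \emph{essential intersection} is the largest subspace contained in $S_y$ for a.e.\ $y$.

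\begin{Lemma}\label{lem:span}
Let $S$ be the essential span of $(S_y)$. Then $S_{y_1}+\dots+S_{y_k}\subseteq S$ for a.e.\ $(y_1,\dots,y_k)$, and the probability of equality tends to $1$ as $k\to\infty$. If the family depends internally on a parameter $x\in\Omega'$, then $S$ agrees a.e.\ with an internal function of $x$. The corresponding statements hold for essential intersections.
\end{Lemma}

\subsection{Definable sets and algebraic groups}

\emph{Definable} always means first order definable, with parameters, in the pure field $K$. For the first three facts see~\cite[Chapters 3, 6 and 7]{Mar02}, and for the last see~\cite{Mil17}.

\begin{itemize}
\item[(D1)] The definable sets are the constructible sets, and their quotients by definable equivalence relations can be identified with definable sets. Dimension is definable in families. Definable bijections preserve the dimension and the number of components of top dimension.
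\item[(D2)] On a dense open subset of an irreducible variety, the $m$-th powers of the coordinates of a definable map are rational functions. Here $m=1$ in characteristic $0$, and $m$ is a suitable power of the characteristic otherwise.
\item[(D3)] (Weil, van den Dries, Hrushovski.) A definable group is definably isomorphic to an algebraic group. The definable subgroups of an algebraic group are its closed subgroups.
\item[(D4)] (Chevalley.) A connected commutative algebraic group has a closed subgroup $T\times U$, with $T$ a torus and $U$ connected unipotent, whose quotient is an abelian variety. Every homomorphism of algebraic groups from it to an abelian variety factors through this quotient.
\end{itemize}

\section{Products of quasi-abelian codes}

\begin{Theorem}\label{thm:main}
For every $\ell\ge1$ and $\varepsilon>0$ there is a constant $\kappa$ with the following property, for all $q$ and $G$. Let $A$ and $B$ be $G$-codes of index $\ell$, with $B$ $q$-rational. Suppose that on some block the projections of $A$ and $B$ both have dimension at least $\varepsilon N$. If $N>q^\kappa$, then
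$$d(A*B)\le\varepsilon N.$$
\end{Theorem}

The words of small weight will come from the following observation.

\begin{Lemma}\label{lem:weight}
Let $C$ be a $G$-code of index $\ell$, let $H_0$ be a subgroup of $H$, and let $b\in H$, $g_1,\dots,g_M\in G$ and $w_1,\dots,w_M\in\Fb^\ell$. Suppose that
$$0\neq\sum_{\nu=1}^M\chi_t(g_\nu)w_\nu\in C_{b+t}$$
for all $t\in H_0$ outside a proper subset $\Delta$. Then $d(C)\le\ell MN(|\Delta|+1)/|H_0|$.
\end{Lemma}

\begin{proof}
The characters in $H_0$ form a basis of the functions on a quotient of $G$ of order $|H_0|$. By counting dimensions, there is a nonzero function $y=\sum_{t\in H_0\setminus\Delta}y_t\chi_t$ supported on at most $|\Delta|+1$ points of this quotient. The word
$$g\mapsto\chi_b(g)\sum_\nu y(g+g_\nu)w_\nu=\sum_ty_t\chi_{b+t}(g)\sum_\nu\chi_t(g_\nu)w_\nu$$
is nonzero and lies in $C$ by the second expression. The first expression bounds its weight.
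\end{proof}

Suppose from now on that Theorem~\ref{thm:main} fails for some $\ell$ and $\varepsilon$. For each $i$ choose a counterexample with $N_i>q_i^{i^2}$ in which the distinguished block is the first one. After replacing $q_i$ by $q_i^i$ we have $q_i\ge2^i$ and $N_i>q_i^i$.

In Sections~\ref{sec:closure} and~\ref{sec:group}, the symbols $G,H,q,\sigma,s,A_a,B_b,(A*B)_c$ denote the ultraproducts of the corresponding objects, and $K$ is the ultraproduct of the fields $\Fb$. Apart from $q$, its powers and the cardinalities of internal sets, all integers are ordinary integers. Thus $q$ is infinite and
\begin{equation}\label{eq:large}
|H|>q^c\quad\text{for every integer }c.
\end{equation}
The internal permutation $\pi(x)=qx+s$ of $H$ preserves $\mu$, and
$$B_{\pi x}=\sigma(B_x),\qquad \pi^j(x+t)=\pi^jx+q^jt\quad(j\in\Z).$$

\section{The closure of a code and its periods}\label{sec:closure}

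\subsection{The closure}

For subspaces $S,S'\subseteq K^\ell$ write $(S':S)=\{u\in K^\ell:S*u\subseteq S'\}$. For $j\in\Z$ define
\begin{align*}
A^j_a&=\sigma^{-j}(A_{q^ja}),\\
W^j(c)&=\text{the essential span of }(A^j_a*B_{c-a})_{a\in H},\\
V^j(b)&=\text{the essential intersection of }\big((W^j(a+b):A^j_a)\big)_{a\in H}.
\end{align*}
The \emph{closure} of $B$ is the function $V(b)=\bigcap_{j\in\Z}V^j(b)$.

A change of variables gives $W^{j+1}(c)=\sigma^{-1}W^j(\pi c)$ and then $V^{j+1}(b)=\sigma^{-1}V^j(\pi b)$. For each $b$, finitely many $j$ suffice in the intersection. By Lemma~\ref{lem:span} we may therefore modify $W^j$ and $V$ on null sets so that they become internal. We then have
\begin{equation}\label{eq:frob}
V(\pi x)=\sigma V(x)\quad\text{for a.e.\ }x.
\end{equation}
By Fubini, $B_b\subseteq V(b)$ for a.e.\ $b$, and $A^j_a*V(b)\subseteq W^j(a+b)$ for a.e.\ $(a,b)$. In particular
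\begin{equation}\label{eq:inside}
A_a*V(b)\subseteq(A*B)_{a+b}\quad\text{for a.e.\ }(a,b).
\end{equation}

The advantage of $V$ over $B$ is that any translate of $V$ can be computed from one fixed set of samples. For $\mathbf d=(d_1,\dots,d_k)\in H^k$ put
$$F_{\mathbf d}(x)=\big(W^j(x+d_i)\big)_{i,j},\qquad P_{\mathbf d}(h)=\big(A^j_{d_i-h}\big)_{i,j},\qquad R(P,F)=\bigcap_{i,j}(F_{ij}:P_{ij}),$$
where $1\le i\le k$ and $|j|\le k$. The map $R$ is definable.

\begin{Lemma}\label{lem:sampling}
\begin{enumerate}
\item There are real numbers $\eta_k\to0$ such that, for every $h\in H$, the inclusion
\begin{equation}\label{eq:sample}
V(x+h)\subseteq R(P_{\mathbf d}(h),F_{\mathbf d}(x))
\end{equation}
holds for a.e.\ $(x,\mathbf d)\in H\times H^k$, with equality outside a set of measure $\eta_k$.
\item Outside a set of arbitrarily small measure, each $W^j$ agrees with a definable function of finitely many translates of $V$.
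\end{enumerate}
\end{Lemma}

\begin{proof}
The substitution $(x,d_i)\mapsto(x+h,d_i-h)$ reduces the first part to $h=0$. That case follows from Lemma~\ref{lem:span} and dominated convergence.

For the second part, the two inclusions preceding~\eqref{eq:inside} show that, for a.e.\ $x$, the space $W^j(x)$ is the essential span of $(A^j_a*V(x-a))_a$. By Lemma~\ref{lem:span} and Fubini, for every $\eta>0$ there are $a_1,\dots,a_k$ such that $W^j(x)=\sum_iA^j_{a_i}*V(x-a_i)$ outside a set of measure less than $\eta$.
\end{proof}

\subsection{A large group of periods}\label{sec:periods}

Let $\cE_r$ be the family of all sets
$$\{x\in H:(V(x+h_1),\dots,V(x+h_r))\in Z\},$$
where $h_1,\dots,h_r\in H$ and $Z\subseteq\Gr^r$ is constructible. These sets are internal, and the family is stable under translations. By~\eqref{eq:frob} it is also stable under $\pi^{-1}$ up to null sets: one replaces $h_i$ by $q^{-1}h_i$ and $Z$ by $\sigma^{-1}Z$.

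\begin{Lemma}\label{lem:compact}
The family $\cE_r$ is totally bounded for the distance $\mu(E\triangle E')$.
\end{Lemma}

\begin{proof}
Otherwise there are $E_1,E_2,\ldots\in\cE_r$ at mutual distance at least $\gamma>0$. Choose $k$ with $r\eta_k<\gamma/8$. Let $E_{\nu,\mathbf d}$ be the set obtained by replacing each $V(x+h_i)$, in the definition of $E_\nu$, by the right side of~\eqref{eq:sample}. By Markov's inequality, for each $\nu$ we have $\mu(E_\nu\triangle E_{\nu,\mathbf d})\le\gamma/4$ for a set of $\mathbf d$ of measure at least $1/2$.

Some $\mathbf d$ therefore has this property for infinitely many $\nu$. The corresponding sets $E_{\nu,\mathbf d}$ are at mutual distance at least $\gamma/2$, and each is a union of atoms of $F_{\mathbf d}$ up to a null set. This is impossible, because finitely many atoms cover all of $H$ except a set of measure less than $\gamma/2$.
\end{proof}

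Given a subgroup $H_1$, call a measurable set $E\subseteq H$ \emph{$H_1$-periodic} if $\mu(E\triangle(E+t))=0$ for every $t\in H_1$.

\begin{Proposition}\label{prop:periods}
There is an internal subgroup $H_1$ with $|H_1|\ge|H|^{1/2}$ such that all atoms of $V$, and all atoms of every $F_{\mathbf d}$, are $H_1$-periodic.
\end{Proposition}

\begin{proof}
For an internal complex character $\xi$ of $H$ and an internal set $E$, let $\widehat E(\xi)=|H|^{-1}\sum_{x\in E}\overline{\xi(x)}$. For $\gamma>0$, let $\Xi(r,\gamma)$ be the set of $\xi$ such that the standard part of $|\widehat E(\xi)|$ is at least $\gamma$ for some $E\in\cE_r$.

Parseval's identity, applied to the members of a finite $\gamma/2$-net of $\cE_r$, shows that $\Xi(r,\gamma)$ is finite. Since $|\widehat{\pi^{-1}E}(\xi^q)|=|\widehat E(\xi)|$, the injective map $\xi\mapsto\xi^q$ permutes this finite set. So each of its members satisfies $\xi^{q^j}=\xi$ for some $j\ge1$, and has order less than $q^j$.

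The union $\Xi$ of all the sets $\Xi(r,\gamma)$ is countable. By~\eqref{eq:large}, any finitely many of its members are trivial on an internal subgroup of index at most $|H|^{1/2}$. By saturation there is one such subgroup $H_1$ on which all of them are trivial.

We claim that every $E\in\cE_r$ is $H_1$-periodic. For all $h\in H$,
\begin{equation}\label{eq:parseval}
\frac{|E\triangle(E+h)|}{|H|}=\sum_\xi|\widehat E(\xi)|^2\,|1-\xi(h)|^2.
\end{equation}
Fix a real $\gamma>0$, and let $\Lambda$ be the internal set of $h$ for which this is at most $\gamma$. By Lemma~\ref{lem:compact}, finitely many translates of $\Lambda$ cover $H$, so $\mu(\Lambda)>0$. By Parseval, only finitely many $\xi$ have an average over $\Lambda$ of modulus greater than $1/2$.

For every other $\xi$, the average of $|1-\xi(h)|^2$ over $\Lambda$ is at least $1$. Averaging~\eqref{eq:parseval} shows that the sum of $|\widehat E(\xi)|^2$ over those $\xi$ is at most $\gamma$. Each of the finitely many exceptional $\xi$ either lies in $\Xi$ or has $\widehat E(\xi)$ infinitesimal. Hence~\eqref{eq:parseval} gives $\mu(E\triangle(E+t))\le4\gamma$ for $t\in H_1$. As $\gamma$ is arbitrary, the claim follows.

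The $H_1$-periodic sets form a $\sigma$-algebra that is closed under limits in measure. It contains $V^{-1}(Z)$ for every constructible $Z$, and by Lemma~\ref{lem:sampling}(2) it contains every $F_{\mathbf d}^{-1}(Z)$. Lemma~\ref{lem:atoms} completes the proof.
\end{proof}

\section{Construction of an algebraic group}\label{sec:group}

Let $v(x)\in K^\ell$ be the first row of the reduced row echelon basis of $V(x)$, with $v(x)=0$ if $V(x)=0$. By~\eqref{eq:frob}, $v(\pi x)=\sigma v(x)$ for a.e.\ $x$. Let $E_+$ be the set where the first coordinate of $v$ equals $1$. Since $B_x\subseteq V(x)$ a.e., the assumption on the first block gives $\mu(E_+)\ge\varepsilon$.

For a non-null set $E\subseteq H$, let $\cR(E)$ be the $K$-algebra of restrictions to $E$ of internal functions $H\to K$, modulo equality a.e. If $E$ is $H_1$-periodic, then $H_1$ acts on $\cR(E)$ by $(\tau_tu)(x)=u(x+t)$. Two elements of a subfield of $\cR(E)$ that agree on a non-null set are equal, since their difference is not invertible.

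\subsection{A function field}

\begin{Proposition}\label{prop:field}
There are a non-null $H_1$-periodic set $E\subseteq E_+$ and an internal subgroup $H_2$ of finite index in $H_1$ such that $K$ and the coordinates of the functions $\tau_tv$, $t\in H_2$, generate a subfield $L$ of $\cR(E)$. This field is finitely generated over $K$.
\end{Proposition}

\begin{proof}
Choose $k$ with $\eta_k<\varepsilon$. By Fubini on $H\times H_1\times H^k$, there is $\mathbf d$ such that~\eqref{eq:sample} holds for a.e.\ $(x,h)\in H\times H_1$, with equality outside a set of measure less than $\varepsilon$. Write $F=F_{\mathbf d}$ and $P=P_{\mathbf d}|_{H_1}$.

Equality then holds on a non-null subset of some product $E\times D$, where $D\subseteq H_1$ is an atom of $P$, and $E\subseteq E_+$ is, up to a null set, the intersection of an atom of $F$ with an atom of $V$. The set $E$ is $H_1$-periodic by Proposition~\ref{prop:periods}. Let $X$ and $Y$ be the irreducible varieties attached to these atoms of $F$ and $P$.

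By Fubini, $(P(h),F(x))$ avoids any given proper closed subset of $Y\times X$ for a.e.\ $(x,h)\in E\times D$. So the right side of~\eqref{eq:sample} has a.e.\ constant dimension on $E\times D$. The left side does too, because $E$ is periodic and lies in an atom of $V$. The two dimensions agree on a non-null set. Hence~\eqref{eq:sample} is an equality a.e.\ on $E\times D$.

Gaussian elimination over $K(Y\times X)$ now gives $\rho\in K(Y\times X)^\ell$ such that
$$v(x+h)=\rho(P(h),F(x))\quad\text{for a.e.\ }(x,h)\in E\times D.$$
Write $\rho_i=u_i/u_0$ with $u_0,\dots,u_\ell\in K[Y_0]\otimes_KK(X)$. Here $Y_0$ is a dense affine open subset of $Y$, chosen so that $u_0(y)\in K(X)$ is nonzero for every $y\in Y_0$. Regard $K(X)$ as a subfield of $\cR(E)$ by composition with $F$. By Fubini there is an internal non-null $D_0\subseteq D$ such that
$$P(h)\in Y_0\quad\text{and}\quad\tau_hv=\rho(P(h),\cdot)\in K(X)^\ell\qquad\text{for all }h\in D_0.$$
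Let $L_0\subseteq K(X)$ be the field generated over $K$ by the coordinates of these $\tau_hv$.

We claim that every non-null subset $D'\subseteq D_0$ generates the same field. Let $L'$ be the field that it generates. For $y\in Y_0$, the element $\rho_i(y,\cdot)$ lies in $L'$ if and only if
$$u_i(y)\otimes u_0(y)=u_0(y)\otimes u_i(y)\quad\text{in }K(X)\otimes_{L'}K(X).$$
In a $K$-basis of the tensor product, this is a system of polynomial equations in $y$. It holds on $P(D')$, which is Zariski dense in $Y_0$. So it holds on $Y_0$, and $L'=L_0$.

Let $\delta>0$ be the measure of $D_0$ in $H_1$, and put
$$S=\{t\in H_1:|D_0\cap(D_0-t)|\ge\delta^2|H_1|/2\}.$$
The claim, applied to $D_0\cap(D_0-t)$ and to its translate by $t$, shows that $\tau_tL_0=L_0$ for $t\in S$. The set $S$ is internal and symmetric, contains $0$, and has measure at least $\delta^2/2$ by averaging. In a finite group, the subgroup generated by such a set is an iterated sumset whose number of summands is bounded in terms of the density. So $S$ generates an internal subgroup $H_2$ of finite index in $H_1$.

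Finally, fix $h_0\in D_0$. The finitely generated field $\tau_{-h_0}L_0$ is stable under $H_2$ and contains the coordinates of $v$. The required $L$ is a subfield of it, and is therefore finitely generated.
\end{proof}

\subsection{The group generated by the translations}

Choose generators $f=(f_1,\dots,f_r)$ of $L$ among the coordinates of the $\tau_tv$, $t\in H_2$, with $(f_1,\dots,f_\ell)=v$. Thus $f$ is an internal function on $H$. For a variety $X$ over $K$, the variety obtained by applying $\sigma^j$ to its equations is denoted by $X^{\sigma^j}$.

\begin{Proposition}\label{prop:group}
There are a commutative algebraic group $J$ over $K$, an internal homomorphism $\varphi:H_2\to J(K)$, a definable partial map $(\gamma,z)\mapsto\gamma\cdot z$ from $J\times K^r$ to $K^r$, an integer $j\ge1$ and a definable group isomorphism $\beta:J^{\sigma^j}\to J$ such that, for every $t\in H_2$,
\begin{enumerate}
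\item $f(x+t)=\varphi(t)\cdot f(x)$ for a.e.\ $x\in E$;
\item $\beta(\sigma^j\varphi(t))=\varphi(q^jt)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $Z\subseteq K^r$ be the irreducible variety with coordinate ring $K[f]$. A tuple of polynomials $Q=(Q_0,\dots,Q_r)$ \emph{represents} $\gamma\in\Aut_K(L)$ if $Q_0(f)\ne0$ and $\gamma f_i=Q_i(f)/Q_0(f)$ for all $i$. Let $\Gamma_e$ be the set of $\gamma$ such that both $\gamma$ and $\gamma^{-1}$ are represented in degree at most $e$.

By (D1), it is a definable condition that two such tuples give mutually inverse birational maps of $Z$, or that they give the same map. So $\Gamma_e$ is a definable set. Inversion is definable, and so are the inclusion $\Gamma_e\to\Gamma_{e'}$ and the composition $\Gamma_e\times\Gamma_e\to\Gamma_{e'}$ for large $e'$. A subset of $\Aut_K(L)$ will be called definable if it is a definable subset of some $\Gamma_e$.

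\emph{Bounded degree.} Put $\varphi(t)=\tau_t|_L$ for $t\in H_2$, and fix an internal non-null $E_0\subseteq E$. Let $S_e$ be the set of $t\in H_2$ for which there is a tuple $Q$ of degree at most $e$ such that
$$Q_0(f(x))\neq0\quad\text{and}\quad f_i(x+t)=Q_i(f(x))/Q_0(f(x))\quad(1\le i\le r)$$
for at least half of the $x\in E_0$. As $L$ is a field, this holds exactly when $Q$ represents $\varphi(t)$. The sets $S_e$ are internal and increasing, and they cover $H_2$. By saturation $S_e=H_2$ for some $e$, and then $\varphi$ is an internal map into $\Gamma_e$.

For $\gamma\in\Gamma_e$ and $z\in Z$, put $\gamma\cdot z=(Q_i(z)/Q_0(z))_i$ whenever some representing tuple of degree at most $e$ has $Q_0(z)\ne0$. This does not depend on the tuple, and property~1 holds.

\emph{The group.} Among the definable sets $\Sigma\subseteq\Gamma_e$ containing $\varphi(H_2)$, choose one of least dimension, and subject to this with the fewest components of top dimension. For $\gamma\in\varphi(H_2)$, the set $\gamma\Sigma\cap\Sigma$ also contains $\varphi(H_2)$. By minimality,
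$$\dim(\gamma\Sigma\,\triangle\,\Sigma)<\dim\Sigma,$$
with the convention $\dim\emptyset=-1$. The automorphisms $\gamma$ that satisfy this inequality form a group. It is contained in $\Sigma\Sigma^{-1}$, and is definable by (D1).

By (D3) there is a smallest definable subgroup $J$ containing $\varphi(H_2)$, and we identify it with an algebraic group. It is commutative, since $\varphi(H_2)$ is Zariski dense in it.

\emph{The Frobenius map.} Since $\pi$ preserves $\mu$, the set $E^*=E\cap\pi^jE$ is non-null for some $j\ge1$. The map $u\mapsto\sigma^j\circ u\circ\pi^{-j}$ is a ring isomorphism $\cR(E)\to\cR(\pi^jE)$. It acts as $\sigma^j$ on $K$ and sends $\tau_tv$ to $\tau_{q^jt}v$.

Restriction to $E^*$ is injective on $L$ and on the image of $L$, because both are fields. The two restricted fields coincide, because $q^jH_2=H_2$. We obtain an automorphism $\Psi$ of $L$ that extends $\sigma^j$ and satisfies $\Psi(\tau_tv)=\tau_{q^jt}v$. Hence
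$$\Psi\varphi(t)\Psi^{-1}=\varphi(q^jt).$$

If $Q$ represents $\gamma$ with respect to $f$, then $\sigma^jQ$ represents $\Psi\gamma\Psi^{-1}$ with respect to the generators $\Psi f$. The change of generators is given by fixed rational functions. So conjugation by $\Psi$ is $\sigma^j$ followed by a definable map, and its inverse is $\sigma^{-j}$ followed by a definable map. Both take definable subgroups to definable subgroups, and both preserve $\varphi(H_2)$. By minimality they preserve $J$. On $J$, conjugation by $\Psi$ is thus of the form $\beta\circ\sigma^j$, which gives property~2.
\end{proof}

\subsection{Bounding the abelian part}\label{sec:abelian}

\begin{Proposition}\label{prop:torus}
There are an infinite internal subgroup $H_0\subseteq H_2$ and a possibly trivial torus $T_0\subseteq J$ such that $\varphi(H_0)$ is a Zariski dense subgroup of $T_0$. Moreover, for every closed $X\subsetneq T_0$ we have $\varphi(t)\notin X$ for a.e.\ $t\in H_0$.
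\end{Proposition}

\begin{proof}
Let $J^\circ$ be the identity component of $J$, and let $\operatorname{pr}:J^\circ\to\cA=J^\circ/(T\times U)$ be the quotient in (D4). The internal subgroup $H_3=\varphi^{-1}(J^\circ)$ has finite index in $H_1$. Put $\psi=\operatorname{pr}\circ\varphi:H_3\to\cA$.

The isomorphism $\beta$ respects identity components. By (D2), the homomorphism $\operatorname{pr}\circ\beta$ followed by the coordinate-wise $m$-th power map is a morphism on a dense open set, and hence everywhere by translation. Multiplication by $m$ on $\cA$ factors through this power map. So $m\cdot\operatorname{pr}\circ\beta$ is a homomorphism of algebraic groups. By (D4) it induces a homomorphism $\alpha:\cA^{\sigma^j}\to\cA$ of abelian varieties, and
\begin{equation}\label{eq:lang}
\alpha(\sigma^j\psi(t))=m\psi(q^jt)\qquad(t\in H_3).
\end{equation}

Embed $\cA$ in a projective space and let $g=\dim\cA$. On a dense open set, $\alpha$ is given by forms of some degree $c$. All these varieties and morphisms are defined by finitely many polynomials. By \L o\'s's theorem they have counterparts over $\Fb$ for almost every index, with the same $g,c,m,j$, and~\eqref{eq:lang} holds there. We work at such an index, and may assume that $q^j>c$.

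At this index $\sigma^j$ is the Frobenius morphism $\cA\to\cA^{\sigma^j}$. So $\omega=\alpha\circ\sigma^j$ is an endomorphism of $\cA$, and~\eqref{eq:lang} says that $\psi(H_3)$ lies in the kernel of
$$\theta=\omega-[M],\qquad M=mq^j.$$
Let $\mathcal L$ be the numerical class of a hyperplane section. Effective divisors on an abelian variety are nef, so $cq^j\mathcal L-\omega^*\mathcal L$ is nef. The theorem of the cube~\cite[\S\S6, 8]{Mum70} gives the numerical identities
$$[M]^*\mathcal L=M^2\mathcal L,\qquad\theta^*\mathcal L+(\omega+[M])^*\mathcal L=2\omega^*\mathcal L+2M^2\mathcal L.$$
If $\ker\theta$ contained a curve, then $\omega$ and $[M]$ would agree on it. Intersecting with that curve would give $M^2\le cq^j$, which is false. So $\theta$ is an isogeny. The second identity shows that $4M^2\mathcal L-\theta^*\mathcal L$ is nef. Comparing top self-intersections, we obtain
$$|\psi(H_3)|\le\deg\theta\le(2mq^j)^{2g}.$$

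At the same index, every element of $U$ has order a power of the characteristic, while $|H|$ is prime to it. So $\varphi(\ker\psi)\subseteq T$.

We return to the ultraproduct. By the last bound, \eqref{eq:large} and $|H_1|\ge|H|^{1/2}$, the internal group $\ker\psi$ is infinite. Let $T_0$ be the identity component of the Zariski closure of $\varphi(\ker\psi)$ in $T$, and let $H_0=\ker\psi\cap\varphi^{-1}(T_0)$. Then $T_0$ is a torus, $H_0$ has finite index in $\ker\psi$, and $\varphi(H_0)$ is dense in $T_0$.

For the last statement, let $X\subseteq T_0$ be a minimal closed set whose preimage in $H_0$ is non-null. Its translates by $\varphi(H_0)$ have preimages of the same measure, and by minimality the preimages of distinct translates meet in a null set. So there are finitely many translates. Their union is closed and dense in the irreducible variety $T_0$. Hence $X=T_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

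For each $t\in H_0$, the following hold for a.e.\ $(x,a)\in E\times H$:
$$f(x+t)=\varphi(t)\cdot f(x),\qquad x+t\in E_+,\qquad A_a*v(x+t)\subseteq(A*B)_{a+x+t}.$$
They follow from Proposition~\ref{prop:group}, the periodicity of $E$ and~\eqref{eq:inside}, respectively. For a set of $a$ of measure at least $\varepsilon$, the space $A_a$ contains a vector $u$ with nonzero first coordinate. By Fubini we can fix $x$, $a$ and such a $u$ so that the three statements hold for a.e.\ $t\in H_0$.

Identify $T_0$ with $(K^*)^k$. By Proposition~\ref{prop:torus}, $\varphi(t)$ lies in any given dense open subset of $T_0$ for a.e.\ $t$. In particular, the definable partial map $\gamma\mapsto\gamma\cdot f(x)$ has dense domain in $T_0$. By (D2), there is a fixed vector of rational functions whose value at
$$\big(\varphi_1(t)^{1/m},\dots,\varphi_k(t)^{1/m}\big)$$
is $v(x+t)$ for a.e.\ $t$. Here $m$ is $1$ or a power of the characteristic of $K$.

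Every monomial in the $\varphi_i(t)^{1/m}$ is an internal homomorphism $H_0\to K^*$. By duality for finite abelian groups, it equals $t\mapsto\chi_t(g)$ for some $g\in G$. Clear denominators and multiply by $u$. This gives finitely many $g_1,\dots,g_M\in G$ and $w_1,\dots,w_M\in K^\ell$ such that, for a.e.\ $t\in H_0$, the vector $\sum_\nu\chi_t(g_\nu)w_\nu$ is a nonzero multiple of $u*v(x+t)$. The latter has nonzero first coordinate, so
$$0\ne\sum_{\nu=1}^M\chi_t(g_\nu)w_\nu\in(A*B)_{a+x+t}\quad\text{for a.e.\ }t\in H_0.$$

The set $\Delta$ where this fails is internal and null, and $H_0$ is infinite. So $(|\Delta|+1)/|H_0|$ is infinitesimal. By \L o\'s's theorem, Lemma~\ref{lem:weight} applies at almost every index and gives $d(A*B)\le\varepsilon N$. This contradicts the choice of the counterexamples. \qed

\section{Consequences for squares and for decoding}

\subsection{Squares and duals}

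\begin{Theorem}\label{thm:squares}
For every $\ell\ge1$ and $\varepsilon>0$ there is $\kappa$ with the following property. Let $C\subseteq\Fq^n$ be a linear code with $\dim C\ge\varepsilon n$ and $d(C^{*2})\ge\varepsilon n$. Suppose that one of the following holds.
\begin{itemize}
\item $C$ is invariant under an abelian group of coordinate permutations, of order prime to $q$, with at most $\ell$ orbits.
\item $C$ is quasi-twisted of index $\ell$, and $n/\ell$ is prime to $q$.
\end{itemize}
Then $n\le q^\kappa$.
\end{Theorem}

\begin{proof}
In the second case, the projection of $C$ on some block has dimension at least $\varepsilon N$. Apply Remark~\ref{rem:twisted}, and then Theorem~\ref{thm:main} with $A=B$ and parameter $\varepsilon/2$.

In the first case, choose an orbit $O$ on which the projection of $C$ has dimension at least $\varepsilon n/\ell$. Let $G_1$ be the kernel of the action on $O$, and let $G$ be the quotient of the group by $G_1$. Then $G$ acts regularly on $O$, so $\varepsilon n/\ell\le N\le n$. Let $C_1$ be the subcode fixed by $G_1$. Averaging over $G_1$ shows that $C_1$ and $C$ have the same projection on $O$.

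Choose coordinates $o_1,\dots,o_\ell$ that meet every orbit, with $o_1\in O$. Send each $G_1$-fixed vector $c$ to the function $g\mapsto(c(go_1),\dots,c(go_\ell))$ on $G$. This map is injective and respects products. It takes $C_1$ to a $G$-code $B$ over $\Fq$ whose first projection has dimension at least $\varepsilon N/\ell$.

Let $\kappa_0$ be the constant of Theorem~\ref{thm:main} for the parameter $\varepsilon/(2\ell)$. If $N>q^{\kappa_0}$, then $B*B$ has a nonzero word of weight at most $\varepsilon N/2$. Its preimage in $C_1^{*2}$ is supported on at most a fraction $\varepsilon/2$ of each orbit, a contradiction. So $n\le\ell q^{\kappa_0}/\varepsilon$.

In both cases, constant factors are absorbed by increasing $\kappa$.
\end{proof}

In particular, over a fixed field the index must tend to infinity in any asymptotically good family of such codes with good squares. The next result shows that a good dual forces the square to be nearly the whole space, as for random codes.

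\begin{Theorem}\label{thm:dual}
For every $\ell\ge1$ and $0<\varepsilon<1$ there is $\kappa$ such that every $G$-code $C$ of index $\ell$ over $\Fq$ with $d(C^\perp)\ge\varepsilon n$ and $N>q^\kappa$ satisfies $\dim C^{*2}\ge(1-\varepsilon)n$.
\end{Theorem}

\begin{proof}
Otherwise the $G$-code $A=(C^{*2})^\perp$ has a projection of dimension at least $\varepsilon N$ on some block. Every block projection of $C$ has dimension at least $\min\{N,d(C^\perp)-1\}$, which is at least $\varepsilon N/2$ if $\kappa$ is large. Since $A*C\subseteq C^\perp$, Theorem~\ref{thm:main} gives $d(C^\perp)\le\varepsilon N/2$, a contradiction.
\end{proof}

\subsection{Error-correcting pairs}

A $t$-error-correcting pair for $C\subseteq\Fq^n$ consists of codes $A,B$ over a finite extension of $\Fq$ such that
$$A*B\subseteq C^\perp,\qquad\dim A>t,\qquad d(B^\perp)>t,\qquad d(A)+d(C)>n.$$
Such a pair yields an algorithm that corrects $t$ errors by linear algebra~\cite{Pel92}.

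\begin{Theorem}\label{thm:pairs}
Let $\ell,\varepsilon,\kappa$ be as in Theorem~\ref{thm:main}. Let $C$ be a $G$-code of index $\ell$ over $\Fq$ with $\dim C\ge\varepsilon n$ and $N>q^\kappa$. If $(A,B)$ is a $t$-error-correcting pair for $C$ and $A$ is a $G$-code, then $t<\varepsilon n$.
\end{Theorem}

\begin{proof}
Suppose that $t\ge\varepsilon n$. Let $I$ be the set of blocks on which the projection of $A$ has dimension at least $\varepsilon N$. Since $\dim A>\varepsilon n$, some nonzero word of $A$ vanishes outside $I$. So $d(A)\le|I|N$.

If the projections of $C$ on the blocks of $I$ all had dimension less than $\varepsilon N$, some nonzero word of $C$ would vanish on $I$. This would give $d(A)+d(C)\le n$. Hence Theorem~\ref{thm:main} applies to $A$ and $C$. As $A*C\subseteq B^\perp$, we get $t<d(B^\perp)\le\varepsilon N$, a contradiction.
\end{proof}

\subsection{Remarks and comparisons}\label{sec:remarks}

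A polynomial bound is the best possible conclusion in Theorem~\ref{thm:squares}. Evaluate on $G=(\Fq^*)^r$ the polynomials of degree at most $(q-1)/4$ in each variable. This code has index $1$, length $(q-1)^r$ and rate at least $4^{-r}$, and its square has relative distance at least $2^{-r}$. So $\kappa$ must tend to infinity as $\varepsilon\to0$.

The theorem becomes false if the index is allowed to grow like $\log n$. For $q=q_0^4$, Guruswami and Xing~\cite{GX15} construct function fields over $\Fq$ with a cyclic automorphism group of order prime to $q$. The group acts freely on $n$ rational places with $\Theta(\log n)$ orbits, and the genus is at most $(2/(q_0-1)+o(1))n$. Take as divisor a multiple of one orbit, of degree $(1/4+o(1))n$, and evaluate on the other orbits. For $q_0\ge11$ this gives quasi-cyclic codes of positive rate whose squares have relative distance at least $1/2-o(1)$.

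Over these fields, the least index compatible with a good square is therefore unbounded and $O(\log n)$. The analogy with~\cite{FPS92} suggests that $\log n$ is the true order. This is not proved here, since the argument by ultraproducts gives no explicit value of $\kappa$. The argument also needs the order of the group to be prime to $q$. Finally, it does not decide whether cyclic codes themselves can be asymptotically good.

\appendix

\section{Proofs of Lemmas~\ref{lem:atoms} and~\ref{lem:span}}

\begin{proof}[Proof of Lemma~\ref{lem:atoms}]
Let $\Omega_0$ be a non-null set in the $\sigma$-algebra of the statement. The Zariski topology is Noetherian, so there is a minimal closed set $X$ for which $E=\Omega_0\cap F^{-1}(X)$ is non-null. By minimality, $X$ is irreducible and $E$ has the first property.

A maximal disjoint family of such sets $E$ is countable. Its complement is null, since otherwise the construction could be applied to the complement. Finally, for constructible $Z$, one of $X\cap Z$ and $X\setminus Z$ lies in a proper closed subset of $X$. So up to a null set, $F^{-1}(Z)$ either contains $E$ or is disjoint from it.
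\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
The subspaces that contain a.e.\ $S_y$ are closed under finite intersections, so $S$ exists. The inclusion in the statement follows from Fubini.

Suppose $S\neq0$. For a subspace $S'\not\supseteq S$, consider the proportion of $y$ with $S_y\not\subseteq S'$. The set of these proportions is internal, so it has a least element. By the definition of $S$, that element is not infinitesimal. So it exceeds some real $\eta>0$. As long as a sum of sampled spaces is a proper subspace of $S$, the next sample enlarges it with probability at least $\eta$. At most $\ell$ enlargements are needed, so the probability of equality tends to $1$.

Now let the family depend on $x$. Let $S^{(k)}(x)$ be the intersection of all subspaces that contain $S_y(x)$ for all but a proportion at most $1/k$ of the $y$. This function is internal. By the preceding paragraph, it equals $S(x)$ as soon as $1/k<\eta(x)$. Partition $\Omega'$ according to the index at which the sequence $S^{(k)}(x)$ becomes constant. The parts are measurable, and $S$ agrees with an internal function on each of them.

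The statements on essential intersections follow by taking orthogonal complements.
\end{proof}

\end{document}
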